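\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\def\AA{{\mathbb A}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\newcommand{\ord}{\operatorname{ord}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{maintheorem}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Exponential sums and thresholds at most a half]
{A direct proof of the Chambille--Nguyen bounds on exponential sums
for log-canonical threshold at most a half}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chambille and Nguyen that the
Cluckers--Veys conjecture holds when the log-canonical threshold is at most one
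half. The sum is pulled back to a single resolution over $\QQ$ and integrated in
one variable. No zeta functions, multiplicative characters, Weil or Lang--Weil
estimates, or model theory are used. The local, global and uniform bounds all
come from one inequality.
\end{abstract}

\maketitle

\section{Introduction}

Fix a non-constant polynomial $f\in\ZZ[x_1,\ldots,x_n]$. For a prime $p$ and an
integer $m\geq 1$, put
\[
E_{m,p}(f):=\frac{1}{p^{mn}}\sum_{x\in(\ZZ/p^m\ZZ)^n}
\exp\Big(\frac{2\pi i f(x)}{p^m}\Big).
\]
Igusa \cite{Ig78} studied the decay of these sums in $m$, and conjectured for
homogeneous $f$ that his bounds hold with a constant independent of $p$. For
$y\in\ZZ^n$ there is also the local sum
\[
E^y_{m,p}(f):=\frac{1}{p^{mn}}\sum_{x\in y+(p\ZZ/p^m\ZZ)^n}
\exp\Big(\frac{2\pi i f(x)}{p^m}\Big).
\]
The corresponding question for $y=0$ is due to Denef and Sperber \cite{DS}. For
non-degenerate polynomials, see \cite{DS} and \cite{Cl}.

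Cluckers and Veys \cite{CV} joined the two questions. Write $c_x(g)$ for the
log-canonical threshold of a polynomial $g$ at a zero $x$, and set
\[
a(f):=\min_{x\in\CC^n}c_x\big(f-f(x)\big),\qquad
a_{y,p}(f):=\min_{x\in y+p\ZZ_p^n}c_x\big(f-f(x)\big).
\]

\begin{conj}[Cluckers--Veys]\label{conj}
For some $C>0$ depending only on $f$, the inequalities
\[
|E_{m,p}(f)|\leq Cm^{n-1}p^{-ma(f)}
\quad\text{and}\quad
|E^y_{m,p}(f)|\leq Cm^{n-1}p^{-ma_{y,p}(f)}
\]
hold for every prime $p$, every $m\geq2$ and every $y\in\ZZ^n$.
\end{conj}

Chambille and Nguyen \cite{CN} proved this with the exponents cut off at one half.
Their main theorems, of which we will give a simpler proof, read as follows.

\begin{maintheorem}\label{local}
Assume that $f(0)=0$ and let $\sigma=\min\{c_0(f),\frac12\}$. There are constants
$C$ and $N$, depending only on $f$, such that
\[
|E^0_{m,p}(f)|\leq Cm^{n-1}p^{-m\sigma}
\]
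whenever $p>N$ and $m\geq1$.
\end{maintheorem}

\begin{maintheorem}\label{global}
Let $\sigma=\min\{a(f),\frac12\}$. There are constants $C$ and $N$, depending only
on $f$, such that
\[
|E_{m,p}(f)|\leq Cm^{n-1}p^{-m\sigma}
\]
whenever $p>N$ and $m\geq2$.
\end{maintheorem}

We will also obtain their version of the local bound that is uniform in $y$
(Theorem \ref{uniform}).

\begin{remark}\label{m=1}
The sum $E^y_{1,p}(f)$ has a single term, of modulus $p^{-n}\leq p^{-1/2}$. So the
local bounds only need a proof for $m\geq2$.
\end{remark}

There are two proofs in \cite{CN}. One combines motivic integration and arc spaces
with Igusa's local zeta functions. The other, which is shorter, writes the sum in
terms of the coefficients of zeta functions twisted by multiplicative characters.
It then applies Denef's explicit formula and his vanishing theorem for characters
of higher conductor \cite{De91}, together with the Lang--Weil estimate. The global
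and uniform bounds take further arguments, with a resolution over a number field
for each critical value. Cluckers, Musta\c{t}\u{a} and Nguyen \cite{CMN} later
proved all of Conjecture \ref{conj}, by extending the second proof with an
inequality that they derive from the Minimal Model Program. The recent bounds of
Nguyen \cite{Ng} for rational singularities also rest on Denef's formula.

We will estimate the oscillatory integral itself. We resolve one polynomial $P(f)$
over $\QQ$, where $P$ vanishes at all critical values of $f$. On each residue class
of the resolution that contributes, the phase is a constant plus a unit times a
monomial, and integration in one variable of this monomial gives all the
cancellation that we need. The residue classes are counted by their coordinates.
Hironaka's theorem is the only deep result that is used.

Several of the ideas are older. The use of a resolution goes back to Igusa
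\cite{Ig78}, and its decomposition into residue classes for large $p$ to Denef
\cite{De87}. The distinction between orders $\leq m-2$, $m-1$ and $\geq m$ of the
phase, with a Gauss sum in the middle case, is taken from \cite{CN}. One-variable
estimates have been applied after a monomialisation by Greenblatt \cite{Gr}, for
fixed $p$, and by Lichtin \cite{Li}, for forms in few variables. It is suggested in
the introduction of \cite{CMN} that Lichtin's method could probably avoid
multiplicative characters in general. Our contribution is only the short route to
the theorems above.

Section \ref{sec:prelim} contains the background and two elementary lemmas on
exponential sums. The main estimate is proved in Section \ref{sec:direct}. We deduce
the Main Theorems from it in Section \ref{sec:main}, and the uniform version in
Section \ref{sec:uniform}.

\section{Log-canonical thresholds and exponential sums}\label{sec:prelim}

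\subsection{Log-canonical threshold}
Let $g$ be a non-constant polynomial in $n$ variables over a field $K$ of
characteristic zero. By Hironaka \cite{Hi}, $g$ has an \emph{embedded resolution}.
This is a projective birational morphism $h:Y\to\AA^n_K$, with $Y$ smooth, which is
an isomorphism over $\{g\neq0\}$ and for which the divisor of $g\circ h$ has simple
normal crossings. For a component $E$ of this divisor, let $N_E$ and $\nu_E-1$ be
the orders of $g\circ h$ and of $h^*(dx_1\wedge\cdots\wedge dx_n)$ along $E$.

\begin{defn}
If $x$ is a zero of $g$ in some extension of $K$, then
\[
c_x(g):=\min\{\nu_E/N_E \mid x\in h(E)\}.
\]
\end{defn}

This number lies in $(0,1]$ and does not depend on $h$ (see \cite{Mu}). It does not
change when $K$ is extended or when $g$ is multiplied by a polynomial that is
non-zero at $x$. It equals $1$ if $x$ is not a critical point of $g$.

Our polynomial $f$ is constant on each irreducible component of its critical locus,
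so its critical values form a finite set of algebraic numbers. We fix a
non-constant monic polynomial $P\in\QQ[T]$ with simple roots that vanishes on this
set, and we put
\[
F:=P(f).
\]
We also fix an embedded resolution $h:Y_\QQ\to\AA^n_\QQ$ of $F$. If $F(x)=0$, then
$F$ is the product of $f-f(x)$ and a polynomial that is non-zero at $x$. If
$F(x)\neq0$, then $x$ is not a critical point of $f$. Hence, for $x$ with
coordinates in any field of characteristic zero,
\begin{equation}\label{eq:lct}
c_x\big(f-f(x)\big)=
\begin{cases}
c_x(F)&\text{if }F(x)=0,\\
1&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lem}\label{compare}
We have $a_{y,p}(f)\geq a(f)>0$ for all $y$ and $p$. If $f(0)=0$, then
$a_{0,p}(f)=c_0(f)$ for all but finitely many $p$.
\end{lem}

\begin{proof}
For $c\leq1$, let $W_c\subset\AA^n_\QQ$ be the union of the closed sets $h(E)$ with
$\nu_E/N_E<c$. By \eqref{eq:lct}, its points are the $x$ with $c_x(f-f(x))<c$. It
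is empty for small $c>0$, so $a(f)>0$. For $c=a(f)$ it has no complex points and
hence no $p$-adic points, so $a_{y,p}(f)\geq a(f)$. For $c=c_0(f)$ we have
$0\notin W_c$, so some $G\in\ZZ[x]$ vanishes on $W_c$ and has $G(0)\neq0$. If
$p\nmid G(0)$, then $W_c$ has no point in $p\ZZ_p^n$.
\end{proof}

\subsection{Exponential sums as integrals on the resolution}
We first give the resolution coordinates that are valid at all large primes. For
$p$ not dividing $M$, we regard $\ZZ[1/M]$ as a subring of $\ZZ_p$.

\begin{lem}\label{charts}
For a suitable integer $M\geq1$, the following holds over $R=\ZZ[1/M]$.
\begin{enumerate}
\item We have $P\in R[T]$, the discriminant of $P$ is a unit in $R$, and a power of
$F$ lies in the ideal of $R[x]$ generated by the partial derivatives of $f$.
\item The resolution extends to a projective morphism $h:Y\to\AA^n_R$, where $Y$ is
covered by finitely many affine open sets $U$, called charts. Each chart has an
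\'etale morphism $t=(t_1,\ldots,t_n):U\to\AA^n_R$ such that
\[
F\circ h=u\prod_{i=1}^nt_i^{N_i},\qquad
h^*(dx)=v\prod_{i=1}^nt_i^{\nu_i-1}\,dt,
\]
with units $u,v$ on $U$ and integers $N_i\geq0$, $\nu_i\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
First take $\QQ$ in place of $R$. Then (1) holds by the choice of $P$ and the
Nullstellensatz. At a closed point of $Y_\QQ$ there is a regular system of
parameters $t$ in which $F\circ h$ is a unit times a monomial. So is the Jacobian
of $h$, because it vanishes only where $F\circ h$ does. In characteristic zero $t$
is \'etale near this point, and (2) follows by quasi-compactness. These finitely
many schemes, morphisms and identities, together with the stated properties, extend
over some $\ZZ[1/M]$ by clearing denominators
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}.
\end{proof}

The fibres of the maps $t$ are finite and are given by equations of bounded degree
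in a fixed number of variables, so their size is bounded by B\'ezout's theorem. Let
$D$ be a common upper bound for these sizes, for the number of charts and for all
the $N_i$. From now on
\[
p>N:=\max\{M,D\}\qquad\text{and}\qquad m\geq2.
\]

For each $\xi\in Y(\FF_p)$ choose a chart $U$ containing $\xi$, and let
$\tau\in\{0,\ldots,p-1\}^n$ represent $t(\xi)$. Let $r(\xi)$ be the number of
indices $i$ with $\tau_i=0$ and $N_i>0$. For a given chart and a given value $r$ of
$r(\xi)$, there are at most $\binom nrp^{n-r}$ possibilities for $\tau$, and each of
them comes from at most $D$ points $\xi$. Therefore
\begin{equation}\label{eq:count}
\sum_{\xi\in Y(\FF_p)}p^{r(\xi)-n}\leq2^nD^2.
\end{equation}

Let $B_\xi\subset Y(\ZZ_p)$ be the set of points that reduce to $\xi$. As $t$ is
\'etale, Hensel's lemma shows that $t$ identifies $B_\xi$ with $\tau+p\ZZ_p^n$, and
that regular functions on $U$ are given on $B_\xi$ by series in $\ZZ_p[[t-\tau]]$.

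Let $\Psi(z)=\exp(2\pi iz)$ be the standard character of $\QQ_p/\ZZ_p$, and let
$|dx|$ be the Haar measure that gives $\ZZ_p^n$ volume $1$. Then $E^y_{m,p}(f)$ is
the integral of $\Psi(f/p^m)$ over $y+p\ZZ_p^n$. Every $x\in\ZZ_p^n$ outside the
null set $F=0$ has exactly one preimage in $Y(\QQ_p)$, and this preimage lies in
$Y(\ZZ_p)$ because $h$ is proper. Writing $\overline y$ for $y$ modulo $p$, we get
from the change of variables formula \cite[\S7.4]{Ig00} that
\begin{equation}\label{eq:pullback}
E^y_{m,p}(f)=\sum_{\substack{\xi\in Y(\FF_p),\\ h(\xi)=\overline y}}J_\xi,
\qquad
J_\xi:=\int_{\tau+p\ZZ_p^n}\Psi\Big(\frac{f\circ h}{p^m}\Big)
\prod_{i=1}^n|t_i|^{\nu_i-1}\,|dt|.
\end{equation}

\subsection{Two elementary sums}
The next two lemmas are classical. The second moment argument in Lemma \ref{gauss}
is the one used by Mordell \cite{Mo}.

\begin{lem}\label{vanish}
Let $g\in\ZZ_p[x_1,\ldots,x_n]$ and $y\in\ZZ_p^n$, and suppose that some partial
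derivative $\partial_ig(y)$ is a unit. Then
$\int_{y+p\ZZ_p^n}\Psi(g/p^j)\,|dx|=0$ for all $j\geq2$.
\end{lem}

\begin{proof}
The translation $x_i\mapsto x_i+p^{j-1}$ preserves the domain. Since $2j-2\geq j$,
it adds $p^{j-1}\partial_ig(y)$ to $g$ modulo $p^j$. So the integral is unchanged
when it is multiplied by $\Psi(\partial_ig(y)/p)\neq1$.
\end{proof}

\begin{lem}\label{gauss}
Let $g\in\alpha s^d+p\ZZ_p[s]$, where $\alpha\in\ZZ_p^\times$ and $1\leq d<p$. Then
$\int_{\ZZ_p^\times}\Psi(g(s)/p^j)\,|ds|$ is zero for $j\geq2$, and has modulus at
most $dp^{-1/2}$ for $j=1$.
\end{lem}

\begin{proof}
The derivative of $g$ is a unit at every point of $\ZZ_p^\times$, so Lemma
\ref{vanish} settles $j\geq2$. For $j=1$ the integral is $S(\alpha)/p$, where
$S(\beta)=\sum_{s\in\FF_p^\times}\Psi(\beta s^d/p)$. The function $S$ is constant on
the set $\alpha(\FF_p^\times)^d$, which has at least $(p-1)/d$ elements. Thus
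\begin{align*}
\frac{p-1}{d}\,|S(\alpha)|^2\leq\sum_{\beta\in\FF_p}|S(\beta)|^2
&=p\cdot\#\{(s_1,s_2)\in\FF_p^\times\times\FF_p^\times\mid s_1^d=s_2^d\}\\
&\leq pd(p-1),
\end{align*}
which gives $|S(\alpha)|\leq dp^{1/2}$.
\end{proof}

\section{The approach by direct integration}\label{sec:direct}

Put $\sigma_{y,p}:=\min\{a_{y,p}(f),\frac12\}$ and
$\sigma_f:=\min\{a(f),\frac12\}$. By Lemma \ref{compare} we have
$\sigma_{y,p}\geq\sigma_f>0$. In particular the constant
\[
C_1:=D+\sum_{j\geq0}(1+j)^{n-1}2^{-j\sigma_f}
\]
is finite. It does not depend on $p$, $m$ or $y$.

\begin{lem}\label{key}
Let $y\in\ZZ^n$ satisfy $F(y)\equiv0\bmod p$, and let $\xi\in Y(\FF_p)$ satisfy
$h(\xi)=\overline y$. Then
\[
|J_\xi|\leq C_1\,p^{r(\xi)-n}\,m^{n-1}p^{-m\sigma_{y,p}}.
\]
\end{lem}

\begin{proof}
Write $\sigma=\sigma_{y,p}$ and $r=r(\xi)$. We have $r\geq1$, because $F\circ h$
vanishes at $\xi$. Number the coordinates so that $1,\ldots,r$ are the indices with
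$\tau_i=0$ and $N_i>0$.

\emph{The exponents.} Let $z\in B_\xi$ be the point with $t(z)=\tau$, and let
$x=h(z)\in y+p\ZZ_p^n$. For $i\leq r$ we have $t_i(z)=0$, so $z$, viewed as a
$\QQ_p$-point, lies on a component $E$ with $(N_E,\nu_E)=(N_i,\nu_i)$. By
\eqref{eq:lct},
\begin{equation}\label{eq:exponents}
\nu_i/N_i\geq c_x(F)=c_x\big(f-f(x)\big)\geq\sigma\qquad(1\leq i\leq r).
\end{equation}

\emph{The phase.} Modulo $p$, the number $f(y)$ is a simple root of $P$. By Hensel's
lemma $P(T)=(T-b)Q(T)$, with $b\in\ZZ_p$, $Q\in\ZZ_p[T]$ and
$Q(f(y))\in\ZZ_p^\times$. Hence on $B_\xi$ we have
\begin{equation}\label{eq:phase}
f\circ h=b+w\,t_1^{N_1}\cdots t_r^{N_r},\qquad
w:=\frac{u\prod_{i>r}t_i^{N_i}}{Q(f\circ h)}.
\end{equation}
Each factor in $w$ has a unit as its constant term, so $w$ is a unit of
$\ZZ_p[[t-\tau]]$.

\emph{Integration in $t_1$.} Up to a null set, $B_\xi$ is the disjoint union of the
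sets
\[
B_{\xi,k}:=\{t\in\tau+p\ZZ_p^n\mid\ord t_i=k_i\text{ for }i\leq r\},
\qquad k\in\ZZ_{\geq1}^r.
\]
Fix $k$ and put $\ell=\sum_{i\leq r}N_ik_i$. On $B_{\xi,k}$, fix $t_2,\ldots,t_n$
and write $t_1=p^{k_1}s$ with $s\in\ZZ_p^\times$. As $k_1\geq1$, the series $w$
becomes $\sum_jw_js^j$ with $w_0\in\ZZ_p^\times$ and $w_j\in p^j\ZZ_p$. Dropping the
terms with $j\geq m$, we get from \eqref{eq:phase} that
\[
f\circ h\equiv b+p^\ell g(s)\bmod p^m,
\qquad g\in\alpha s^{N_1}+p\ZZ_p[s],\quad\alpha\in\ZZ_p^\times.
\]
Since $1\leq N_1\leq D<p$, Lemma \ref{gauss} and the trivial bound show that the
integral of $\Psi(f\circ h/p^m)$ over $s\in\ZZ_p^\times$ has modulus at most
\[
\theta(\ell):=
\begin{cases}
0&\text{if }\ell\leq m-2,\\
Dp^{-1/2}&\text{if }\ell=m-1,\\
1&\text{if }\ell\geq m.
\end{cases}
\]
We have $|t_1|^{\nu_1-1}|dt_1|=p^{-\nu_1k_1}|ds|$. The other variables are estimated
trivially: $t_i$ contributes a factor at most $p^{-\nu_ik_i}$ if $i\leq r$, and at
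most $p^{-1}$ if $i>r$. By \eqref{eq:exponents}, the integral over $B_{\xi,k}$
therefore has modulus at most
\[
p^{r-n}\,\theta(\ell)\,p^{-\sum_{i\leq r}\nu_ik_i}
\leq p^{r-n}\,\theta(\ell)\,p^{-\ell\sigma}.
\]

\emph{Summation.} At most $\ell^{r-1}\leq\ell^{n-1}$ vectors $k$ give the same
$\ell$. Using $m+j\leq m(1+j)$, we find
\begin{align*}
|J_\xi|&\leq p^{r-n}\sum_{\ell\geq m-1}\theta(\ell)\,\ell^{n-1}p^{-\ell\sigma}\\
&\leq p^{r-n}m^{n-1}p^{-m\sigma}
\Big(Dp^{\sigma-\frac12}+\sum_{j\geq0}(1+j)^{n-1}p^{-j\sigma}\Big).
\end{align*}
The last factor is at most $C_1$, because $\sigma_f\leq\sigma\leq\frac12$.
\end{proof}

\begin{prop}\label{all}
Let $C=2^nD^2C_1$. For all $p>N$ and $m\geq2$,
\[
\sum_{y\in\{0,\ldots,p-1\}^n}p^{m\sigma_{y,p}}\,|E^y_{m,p}(f)|\leq Cm^{n-1}.
\]
\end{prop}

\begin{proof}
If $F(y)\not\equiv0\bmod p$, then some $\partial_if(y)$ is a unit by Lemma
\ref{charts}(1), and $E^y_{m,p}(f)=0$ by Lemma \ref{vanish}. For the other $y$ we
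use \eqref{eq:pullback} and Lemma \ref{key}. Each $\xi$ lies above only one $y$, so
the sum is at most $C_1m^{n-1}\sum_\xi p^{r(\xi)-n}$. Now apply \eqref{eq:count}.
\end{proof}

\section{Proof of the Main Theorems \ref{local} and \ref{global}}\label{sec:main}

\begin{proof}[Proof of the Main Theorem \ref{local}]
By Lemma \ref{compare} we can enlarge $N$ so that $\sigma_{0,p}=\sigma$ for all
$p>N$. For $m\geq2$, keep only the term $y=0$ in Proposition \ref{all}. For $m=1$,
use Remark \ref{m=1}.
\end{proof}

\begin{proof}[Proof of the Main Theorem \ref{global}]
The sum $E_{m,p}(f)$ is the sum of the $E^y_{m,p}(f)$ over
$y\in\{0,\ldots,p-1\}^n$, and $\sigma=\sigma_f\leq\sigma_{y,p}$ for each $y$. So
Proposition \ref{all} gives $p^{m\sigma}|E_{m,p}(f)|\leq Cm^{n-1}$.
\end{proof}

\section{The uniform version of the Main Theorem \ref{local}}\label{sec:uniform}

The following is the result of \cite[Section 6]{CN}.

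\begin{thm}\label{uniform}
There are constants $C$ and $N$, depending only on $f$, such that
\[
|E^y_{m,p}(f)|\leq Cm^{n-1}p^{-m\sigma_{y,p}}
\]
whenever $p>N$, $m\geq1$ and $y\in\ZZ^n$.
\end{thm}

\begin{proof}
Both sides depend only on $y$ modulo $p$. For $m\geq2$, keep one term in Proposition
\ref{all}. For $m=1$, use Remark \ref{m=1}.
\end{proof}

\begin{remark}
For a fixed prime $p$, both inequalities of Conjecture \ref{conj} are known to hold
with a constant depending on $p$; see \cite{Ig78} and \cite[Section 1]{CV}. So, as
in \cite{CN}, the Main Theorem \ref{global} and Theorem \ref{uniform} extend to the
finitely many primes $p\leq N$ after increasing $C$.
\end{remark}

\begin{remark}
The cut-off at one half was used once, to bound the factor $p^{\sigma-1/2}$ at the
end of Lemma \ref{key}. Removing this factor for larger thresholds is the theorem of
\cite{CMN}, which we do not reprove.
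\end{remark}

\end{document}
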